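# Microscopic Derivation of Ginzburg–Landau Theory from the Unrestricted Hartree–Fock–Bogoliubov Functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-½ fermions with a weak short-range pair interaction in weak macroscopic electric and magnetic fields, and we minimize the free energy over all quasi-free states. The direct and exchange energies are retained, and no spin symmetry is imposed. We prove that near the critical temperature this functional converges to a Ginzburg–Landau functional, for singlet or triplet pairing with any angular momentum. We also compute the shift of the critical temperature caused by the fields, and show that above the shifted temperature the normal Hartree–Fock state is the unique minimizer. The main ingredient is a bound on the exchange energy that remains effective at the exponentially small critical temperature.

## 1. Introduction and Main Results

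### 1.1 Introduction

Ginzburg–Landau (GL) theory [GL] describes a superconductor near its critical temperature by a slowly varying order parameter. Gor'kov [Go] argued that it follows from the theory of Bardeen, Cooper and Schrieffer [BCS], and this was proved by Frank, Hainzl, Seiringer and Solovej [FHSS1, FHSS2]. Magnetic fields with nonzero flux were treated by Frank, Hainzl and Langmann [FHL] and by Deuchert, Hainzl and Maier [DHM1, DHM2]. Frank and Lemm [FL] studied degenerate pairing in the translation-invariant case, and Frank, Hainzl and Ou Yang [FHO] studied critical points.

These works start from the BCS functional. It arises from the many-body Gibbs variational principle through three approximations [HS, §2]:

1. one restricts to quasi-free states;
2. one assumes that the state is invariant under spin rotations;
3. one deletes the direct and exchange energies.

The first step gives the Hartree–Fock–Bogoliubov (HFB) functional [BLS], which is still an upper bound for the true free energy. The third step is not variational, and the deleted terms are not small. They are of first order in the coupling constant, whereas the energy gained by pairing is exponentially small. They can also cause instabilities of their own, such as Overhauser's density waves; see [GHL].

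Bräunlich, Hainzl and Seiringer [BHS1] justified the third step for translation-invariant, spin-invariant states in a zero-range limit. They also kept all terms in a derivation of Gross–Pitaevskii theory at low density and zero temperature [BHS2]. To our knowledge, GL theory has not been derived from a functional that contains the direct and exchange energies.

In this article we remove the second and third approximations, for every sufficiently weak interaction in a natural class and for the external field geometry of [DHM2]. The limit is a GL functional, in general with several components. Its coefficients contain the Hartree–Fock dispersion relation and a Landau Fermi-liquid interaction.

### 1.2 Gauge-periodic samples

Let $Q=[0,1]^3$. The vector potential $A$ is the sum of a linear vector field and a smooth $\mathbb Z^3$-periodic one. We assume that the flux of $B=\operatorname{curl}A$ through each face of $Q$ lies in $2\pi\mathbb Z$. The potential $W$ is smooth and periodic, with values in the Hermitian $2\times2$ matrices, so it may include a Zeeman term. On $L^2(\mathbb R^3;\mathbb C^2)$ we set
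$$\pi=-i\nabla+hA(hx),\qquad W_h(x)=h^2W(hx).$$
For $n\in\mathbb Z^3$ write $A(Y+n)=A(Y)-\nabla\phi_n(Y)$. The magnetic translations $U_nu(x)=e^{-i\phi_n(hx)}u(x+n/h)$ commute with $\pi$ and with each other.

A quasi-free state is described by
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \alpha^t=-\alpha,$$
where transposition acts on both position and spin. We call $\Gamma$ *admissible* if $U_n\gamma U_n^*=\gamma$ and $U_n\alpha U_n^t=\alpha$ for all $n$, and $\operatorname{Tr}(1+\pi^2)\gamma<\infty$. Here $\operatorname{Tr}$ is the trace per unit volume, and $\|\cdot\|_p$ are the associated Schatten norms [DHM2, §2.1]. The trace of a finite matrix is denoted by $\operatorname{tr}$.

### 1.3 The HFB functional

The pair interaction is $\lambda\sum_{j=0}^3w_j(x-y)\,\sigma_j\otimes\sigma_j$, where $\sigma_0=1$, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $w_1=w_2=w_3$. The choice $w_1=0$ gives a spin-independent interaction. Define
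$$\Sigma(\gamma)(x,y)=\lambda\sum_j\Big[\delta(x-y)\,\sigma_j\!\int\! w_j(x-z)\operatorname{tr}\big(\sigma_j\gamma(z,z)\big)dz-w_j(x-y)\,\sigma_j\gamma(x,y)\sigma_j\Big],$$
$$(V\alpha)(x,y)=-\frac\lambda2\sum_jw_j(x-y)\,\sigma_j\,\alpha(x,y)\,\sigma_j^t .$$
By Wick's theorem, the free energy per unit volume at temperature $T$ and chemical potential $\mu$ is
$$\mathcal F(\Gamma)=\operatorname{Tr}(\pi^2+W_h-\mu)\gamma+T\operatorname{Tr}\Gamma\ln\Gamma+\tfrac12\operatorname{Tr}\gamma\Sigma(\gamma)-\langle\alpha,V\alpha\rangle. \tag{1.1}$$
The third term is the sum of the direct and exchange energies. We study
$$F(h,T)=\inf_{\Gamma}\mathcal F(\Gamma)-\inf_{\Gamma:\ \alpha=0}\mathcal F(\Gamma),$$
where both infima run over admissible states.

**Assumption 1.1.** We have $\mu>0$, and $w_0,w_1$ are real radial Schwartz functions with $\hat w_0,\hat w_1\ge0$.

Some stability condition is needed, since (1.1) is unbounded below for spin-independent attractive potentials [BHS1].

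The singlet and triplet potentials are $w_{\rm s}=w_0-3w_1$ and $w_{\rm t}=w_0+w_1$. With the spherical Bessel functions $j_l$, put $e_l[w]=-\int w(r)j_l(\sqrt\mu|r|)^2dr$. Let $e_+$ be the supremum of $e_l[w_{\rm s}]$ over even $l$ and of $e_l[w_{\rm t}]$ over odd $l$. Let $e_-$ be the same supremum with the parities interchanged.

**Assumption 1.2.** We have $e_+>0$, and either $w_1=0$ or $e_+>e_-$.

In words, the interaction is attractive in some channel, and the most attractive channel is allowed by the Pauli principle.

### 1.4 The translation-invariant problem

We use $\hat u(p)=\int e^{-ipr}u(r)dr$, and $dp$ includes the factor $(2\pi)^{-3}$. Matrices carry the Hilbert–Schmidt norm. On Fourier multipliers $\Sigma$ acts as
$$(\Sigma_0g)(p)=\lambda\sum_j\int\big[\hat w_j(0)\,\sigma_j\operatorname{tr}(\sigma_jg(p'))-\hat w_j(p-p')\,\sigma_jg(p')\sigma_j\big]dp'.$$
Let $f_T(u)=(1+e^{u/T})^{-1}$ and $K_T(u)=u/\tanh(u/2T)$. The Hartree–Fock dispersion relation $\epsilon=\epsilon_T(p)$ is the radial scalar solution, close to $p^2-\mu$, of
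$$\epsilon=p^2-\mu+\Sigma_0f_T(\epsilon). \tag{1.2}$$
We use the following functions of $p$:
$$f=f_T(\epsilon),\quad s=1-2f,\quad \chi=-f_T'(\epsilon),\quad K=K_T(\epsilon),\quad K'=K_T'(\epsilon),$$
$$\dot K=\frac{d}{dT}K_T(\epsilon_T),\qquad \theta=\frac{K'}{2s\chi}.$$

Consider $\mathcal L_T=K(-i\nabla_r)-V$ on $L^2(\mathbb R^3;\mathbb C^{2\times2})$. It commutes with the involution $(Ju)(r)=-u(-r)^t$. We define $T_c$ as the largest $T\le1$ for which $\mathcal L_T$ has a nontrivial kernel, and set
$$\mathcal L=\mathcal L_{T_c},\qquad\mathcal N=\ker\mathcal L,\qquad \mathcal N_+=\{u\in\mathcal N:Ju=u\}.$$
Lemma 2.1 shows that these objects are well defined for small $\lambda$, and that $\mathcal N_+$ is nonzero and finite-dimensional.

### 1.5 The Ginzburg–Landau functional

In this subsection $T=T_c$. An *order parameter* is a map $\psi\in H^1_{\rm loc}(\mathbb R^3;\mathcal N_+)$ with $\psi(Y+n)=e^{2i\phi_n(Y)}\psi(Y)$. We write $\nabla_A=\nabla_Y+2iA(Y)$, and hats denote the Fourier transform in $r$. For $D\in\mathbb R$ and $u\in\mathcal N$ let
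$$K_D(Y)=\tfrac12B(Y)\cdot\big(r\wedge\nabla K(p)\big)+K'\,\big[(1+\Sigma_0\chi)^{-1}W(Y)\big]-DT_c\dot K, \tag{1.3}$$
$$\mathcal Q(u)=\int\frac{KK'}{s}|n_u|^2dp+\tfrac12\langle K'n_u,\mathcal R\,K'n_u\rangle,\qquad n_u=\hat u\hat u^*,\quad \mathcal R=\Sigma_0(1+\chi\Sigma_0)^{-1}. \tag{1.4}$$
The GL functional is $\mathcal E_D(\psi)=\mathcal E^{(2)}_D(\psi)+\int_Q\mathcal Q(\psi(Y))dY$, with quadratic part
$$\mathcal E_D^{(2)}(\psi)=\int_Q\Big\{\tfrac14\langle r\cdot\nabla_A\psi,\mathcal L\,r\cdot\nabla_A\psi\rangle+\int\theta\,|\nabla f\cdot\nabla_A\hat\psi|^2dp+\langle\psi,K_D\psi\rangle\Big\}dY. \tag{1.5}$$
It is coercive on $H^1$; see Section 2.1. We put
$$E^{\rm GL}(D)=\min\mathcal E_D,\qquad D_c=\min\Big\{\mathcal E^{(2)}_0(\psi):T_c\int_Q\langle\psi,\dot K\psi\rangle\,dY=1\Big\}.$$
Then $E^{\rm GL}(D)<0$ if and only if $D>D_c$.

To compare a pair wave function with an order parameter, we use the phase $\Phi(x,y)=-\int_{hy}^{hx}A\cdot dl$, integrated along the segment. We write $h^{-1}\alpha\to\psi$ if, with $y=Y/h$,
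$$\int_Q\int_{\mathbb R^3}\big|h^{-1}e^{-i\Phi(y+r,y)}\alpha(y+r,y)-\psi(Y,r)\big|^2dr\,dY\to0 .$$

### 1.6 Main results

Let Assumptions 1.1 and 1.2 hold. There is $\lambda_0>0$, depending only on $\mu,w_0,w_1$, such that the following two theorems hold for every fixed $0<\lambda\le\lambda_0$ and all $A,W$ as above.

**Theorem 1.** *Let $D\in\mathbb R$ and $T=T_c(1-Dh^2)$. Then, as $h\to0$,*
$$F(h,T)=h^4\big(E^{\rm GL}(D)+o(1)\big).$$
*More precisely, let $\Gamma_0$ be the normal state of Theorem 2.*

*(a) If admissible states satisfy $\mathcal F(\Gamma_h)-\mathcal F(\Gamma_0)=O(h^4)$, then along a subsequence $h^{-1}\alpha_h\to\psi$ for some order parameter $\psi$, and*
$$\liminf h^{-4}\big(\mathcal F(\Gamma_h)-\mathcal F(\Gamma_0)\big)\ge\mathcal E_D(\psi).$$

*(b) For every order parameter $\psi$ there are admissible states with $h^{-1}\alpha_h\to\psi$ and $h^{-4}(\mathcal F(\Gamma_h)-\mathcal F(\Gamma_0))\to\mathcal E_D(\psi)$.*

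*In particular, the rescaled pair wave functions of states that are minimizing up to $o(h^4)$ converge, along subsequences, to minimizers of $\mathcal E_D$.*

**Theorem 2.** *For every $\varepsilon>0$ there is $h_0>0$ such that the following holds for $h\le h_0$ and $T_c/2\le T\le1$. Among admissible states with $\alpha=0$, the functional $\mathcal F$ has a unique minimizer $\Gamma_0$. Moreover:*

*(a) If $T\le T_c(1-(D_c+\varepsilon)h^2)$, then $F(h,T)<0$.*

*(b) If $T\ge T_c(1-(D_c-\varepsilon)h^2)$, then $\mathcal F(\Gamma)>\mathcal F(\Gamma_0)$ for every admissible $\Gamma\neq\Gamma_0$.*

**Remarks.**

(a) Suppose that $\hat w_0<\hat w_1$ for $|k|\le2\sqrt\mu$. The Funk–Hecke formula gives $e_l[w]=-\frac12\int_{-1}^1\hat w(\sqrt{2\mu(1-t)})P_l(t)dt$. Hence the singlet $s$-wave is strictly the most attractive channel, and $\mathcal N$ is spanned by $\alpha_*\,i\sigma_2$ with $\alpha_*$ real and radial. For $\psi=\Psi\alpha_*i\sigma_2$ we obtain the classical functional
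$$\mathcal E_D=2\int_Q\Big\{\Lambda_0|\nabla_A\Psi|^2+\tfrac12\Lambda_1(\operatorname{tr}W)|\Psi|^2-D\Lambda_2|\Psi|^2+\Lambda_3|\Psi|^4\Big\},$$
where
$$\Lambda_0=\int\big(\tfrac1{24}\nabla^2K+\tfrac13\theta|\nabla f|^2\big)\hat\alpha_*^2,\qquad \Lambda_1=\int K'\hat\alpha_*^2\,(1+\Sigma_0\chi)^{-1}1,$$
$$\Lambda_2=T_c\int\dot K\hat\alpha_*^2,\qquad\Lambda_3=\int\frac{KK'}s\hat\alpha_*^4+\frac12\int K'\hat\alpha_*^2\,\mathcal R(K'\hat\alpha_*^2).$$
Setting $\Sigma_0=0$ in these formulas and in (1.2) gives the coefficients of [DHM2]. The additional terms describe the screening of $W$ and the response of the Fermi liquid to the condensate.

(b) A spin-independent interaction with $\hat w_0\ge0$ is covered whenever some $e_l[w_0]$ is positive. For example, $e_1[w_0]>0$ if $\hat w_0$ vanishes for $|k|\le\sqrt{2\mu}$ but not for all $|k|\le2\sqrt\mu$. The order parameter then has several components. The first term of (1.3) couples $B$ to the orbital moment of the pairs.

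(c) Theorem 2(b) is a global statement. It excludes density waves, magnetic order and a first-order transition above the stated temperature.

(d) We obtain no rate of convergence. Unscreened Coulomb forces and self-generated magnetic fields are not covered. The restriction to quasi-free states is not addressed.

### 1.7 Organization of the paper and strategy of proof

Section 2 treats the translation-invariant problem and fixes notation. Section 3 constructs the self-consistent normal state in the external fields.

Section 4 writes the free energy as a sum of quadratic expressions in $\alpha$, in $\gamma-\gamma_0$ and in $\Gamma(1-\Gamma)-\Gamma_0(1-\Gamma_0)$. This identity underlies the relative entropy inequalities of [HLS] and [FHSS1]. We keep it as an identity, so that essentially only leading-order semiclassics is needed afterwards. It gives the upper bound.

Section 5 contains the main estimate. One can bound the exchange energy by the kinetic term, as in [GHL], but this costs a factor $\lambda\ln(1/T_c)$, which is not small. We replace this factor by $\lambda\ln\ln(1/T_c)$. The Pauli principle expresses the dangerous part of $\gamma-\gamma_0$ through positive operators. Their densities are estimated by Rumin's method [Ru], which was adapted to the Fermi sea in [FLLS], and by a new pointwise argument for $\alpha\alpha^*$. Section 6 proves the lower bound and the two theorems.

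## 2. Preliminaries

We write $\omega(r)=\langle r\rangle^{-6}$ and $\ell=1+\ln(1/T)$. Constants $c,C$ depend only on $\mu,w_0,w_1$. Constants $c_\lambda,C_\lambda$, and those implicit in $O(\cdot)$, may also depend on $\lambda,A,W$, on a bound for $|D|$, and on fixed test functions. We first take $\lambda$ small and then $h$ small.

### 2.1 Weak coupling

**Lemma 2.1.** *For small $\lambda$ the following holds.*

*(a) For $0<T\le1$, (1.2) has a unique radial scalar solution within $C\lambda$ of $p^2-\mu$ in $W^{2,\infty}$. It is smooth in $T$, with $\|\partial_T\epsilon\|_\infty\le C\lambda$ and $\int\chi\le C$.*

*(b) $T_c$ exists, and $\lambda\ln(1/T_c)$ has a finite positive limit as $\lambda\to0$. We have $\mathcal L\ge0$, and $\mathcal L_T$ is strictly positive for $T_c<T\le1$. The space $\mathcal N$ is finite-dimensional and consists of Schwartz functions, and $\mathcal N_+\ne\{0\}$.*

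*(c) For $T_c\le T\le1$ we have $\mathcal L_T+T\ge c\,\ell^{-1}K$.*

*(d) For $u\in\mathcal N$ we have $\langle u,\dot Ku\rangle\ge c\|u\|^2$ whenever $T_c/2\le T\le T_c$. Moreover $\mathcal Q(u)\ge c\|u\|^4$.*

*(e) For $u\in\mathcal N$ and $k\in\mathbb R^3$ we have $\operatorname{dist}(e^{ik\cdot r}u,\mathcal N)\ge c_\lambda\min(1,|k|)\|u\|$.*

*Proof.* (a) A radial $\epsilon$ in the stated ball is strictly convex, and its radial derivative lies between $|p|$ and $3|p|$. Hence
$$|\{|\epsilon|\le E\}|\le CE\qquad(0<E\le4). \tag{2.1}$$
It follows that $f_T(\epsilon)$, $f_T'(\epsilon)$ and $(\partial_Tf_T)(\epsilon)$ are uniformly bounded in $L^1$. The map $\Sigma_0:L^1\to W^{2,\infty}$ has norm at most $C\lambda$ and preserves radial scalar functions. So (1.2) is a contraction in the supremum norm, and the implicit function theorem gives the rest. The inverses in (1.3) and (1.4) exist for the same reason.

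(b) If $\|\omega^{-1/2}\Delta\|\le1$, then $\hat\Delta$ is bounded in $C^1$. Therefore
$$\big|\langle\Delta,K^{-1}\Delta\rangle-\ell\,\varrho(\Delta)\big|\le C,\qquad \varrho(\Delta)=\frac2{(2\pi)^3}\int_{\epsilon=0}\frac{|\hat\Delta|^2}{|\nabla\epsilon|}\,dS. \tag{2.2}$$
In particular $\omega\le C\ell K$. Moreover, as $\lambda,T\to0$, the operator $\ell^{-1}\omega^{1/2}K^{-1}\omega^{1/2}$ converges in norm to the corresponding operator on the sphere $p^2=\mu$.

As in [FHNS], the top of the spectrum of $K^{-1/2}VK^{-1/2}$ in the sector $J=\pm1$ is thus $\lambda\ell(c_\mu e_\pm+o(1))$, with $c_\mu>0$. It is continuous in $T$ and at most $C\lambda\ell$. If $w_1=0$, the two sectors have the same spectrum. The Birman–Schwinger principle now gives (b). The Schwartz property follows by iterating $u=K^{-1}Vu$.

(c) We have $\lambda\ell\le C$, so $0\le\mathcal L_T\le CK$ and hence $\mathcal L_TK^{-1}\mathcal L_T\le C\mathcal L_T$. If $T$ exceeds a fixed constant, then $\mathcal L_T\ge K/2$. So we may assume that $\ell$ is large.

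Normalize $\langle u,Ku\rangle=\ell$ and put $\Delta=Vu$. Then $\|\omega^{-1/2}\Delta\|\le C$, and
$$u=K^{-1}\Delta+\xi,\qquad \langle\xi,K\xi\rangle\le C\langle u,\mathcal L_Tu\rangle .$$
Suppose that $\langle u,\mathcal L_Tu\rangle$ is below a small constant. Then $\langle\Delta,K^{-1}\Delta\rangle\ge\ell/2$, so $\varrho(\Delta)\ge1/4$ by (2.2). Since $\hat\Delta$ is Lipschitz and $K\geq 2T$, this gives
$$T\int_{|\epsilon|\le T}|\hat u|^2dp\ge c. \tag{2.3}$$
In either case $\langle u,(\mathcal L_T+T)u\rangle\ge c$, which is (c).

(d) For $u\in\mathcal N$ we have $\xi=0$ and $T_c\|u\|^2\le C$. By (2.3), a fixed fraction of $\|u\|^2$ lies in the shell $|\epsilon_{T_c}|\le T_c$. The function $(\partial_TK_T)(\epsilon_T)$ is nonnegative, and it is at least $c$ on this shell. Since $|K'\partial_T\epsilon|\le C\lambda$, the first claim follows.

Next, $KK'/s\ge cT_c$, and the shell has volume at most $CT_c$. By Cauchy–Schwarz, the first term of (1.4) is at least $c\|u\|^4$. The second term is at most $C\lambda\|u\|^4$ in absolute value.

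(e) Let $0\ne u\in\mathcal N$ and $k\ne0$. We have $\mathcal L(k\cdot r)u=-i(k\cdot\nabla K)u\ne0$, and $e^{-ik\cdot r}\mathcal Le^{ik\cdot r}u=(K(p+k)-K(p))u\neq0$. The latter holds because $|\epsilon(p+k)|=|\epsilon(p)|$ only on a plane and on a level set of a strictly convex function. This handles small and bounded $k$, by compactness. For large $k$ use the Riemann–Lebesgue lemma. ∎

The gradient part of (1.5) is nonnegative. Its second term is positive on nonzero rank-one gradients $ik\otimes u$. Gårding's inequality and Lemma 2.1(d) therefore show that $\mathcal E_D$ is coercive.

Differentiating $\epsilon=Ks$ gives $K's+2\chi K=1$. Hence, for Hermitian matrix functions $n$ and $g$,
$$\begin{aligned}\mathcal Q(n;g)&:=\int\big[K|g|^2+\theta|sg-n|^2\big]dp+\tfrac12\langle g,\Sigma_0g\rangle\\&=\int\Big[\frac{|g-K'n|^2}{2\chi}+\frac{KK'}s|n|^2\Big]dp+\tfrac12\langle g,\Sigma_0g\rangle .\end{aligned}$$
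This is convex in $g$, because $\|\chi^{1/2}\Sigma_0\chi^{1/2}\|\le C\lambda$. Therefore
$$\min_g\mathcal Q(n_u;g)=\mathcal Q(u),\qquad\text{attained at }g=K'n_u-\chi\,\mathcal RK'n_u. \tag{2.4}$$

From now on $T_c/2\le T\le1$, so that $\lambda\ell\le C$. Statements for small $h$ are uniform in $T$. They are proved along sequences on which $T$ converges, and limits refer to the limiting temperature.

### 2.2 Symbols

We use the phase approximation of [Ne, FHL, DHM2]. The *symbol* of a gauge-periodic operator $Z$ is
$$z(Y,r)=e^{-i\Phi(y+r,y)}Z(y+r,y),\qquad y=Y/h,$$
and we write $Z=\operatorname{Op}(z)$. Symbols of operators that transform like $\gamma$ are periodic in $Y$. Those of operators that transform like $\alpha$ transform like order parameters. For block operators we use the phase $\operatorname{diag}(e^{i\Phi},e^{-i\Phi})$.

The map $\operatorname{Op}$ is unitary from $L^2(Q\times\mathbb R^3)$ onto the Hilbert–Schmidt class. Strong convergence $\to$ and weak convergence $\rightharpoonup$ of operators always refer to their symbols in this fixed space. We often specify a limit by its Fourier transform in $r$.

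A *test symbol* is smooth in $Y$ and Schwartz in $r$. For test symbols, $\operatorname{Op}(z)$ is uniformly bounded. Moreover $\operatorname{Op}(z)^*\to\hat z^*$ and $\operatorname{Op}(z)\operatorname{Op}(z')\to\hat z\hat z'$, because the flux through a triangle is $O(h^2)$ times its area.

Left multiplication by an operator $X$ of the type of $\gamma$ acts on $z(Y,\cdot)$ for each $Y$ separately. It acts through the operator $X^Y$ obtained by translating $X$ by $y$ and conjugating with $e^{i\Phi(y+\cdot,y)}$. The symbol of $X$ is $X^Y\delta_0$, and
$$\pi^Y=-i\nabla_r+h^2\int_0^1t\,B(Y+thr)\wedge r\,dt. \tag{2.5}$$
If $Z=\operatorname{Op}(z)$ is of the type of $\alpha$, then $-Z^t$ has the symbol
$$J_hz=e^{hr\cdot\nabla_A}Jz, \tag{2.6}$$
where the exponential is parallel transport from $Y+hr$ to $Y$. The map $J_h$ is a unitary involution.

We write $X_{\rm L}$ and $X'_{\rm R}$ for left and right multiplication by self-adjoint operators. They commute. In the eigenbases of the Bloch–Floquet fibers, $g(X_{\rm L},X'_{\rm R})$ multiplies matrix elements by $g(x_i,x'_j)$. For a Lipschitz function $F$ with divided difference $F^{[1]}$, and $X-X'$ Hilbert–Schmidt, we have [BS]
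$$F(X)-F(X')=F^{[1]}(X_{\rm L},X'_{\rm R})(X-X'). \tag{2.7}$$
Suppose that $X_{\rm L}$ and $X'_{\rm R}$ converge in the strong resolvent sense. Then $g(X_{\rm L},X_{\rm R}')$ converges strongly for every bounded $g$ that is continuous almost everywhere for the limiting joint spectral measure. We use this fact without further comment.

Finally, let $\rho_Z(x)=\operatorname{tr}Z(x,x)$ and
$$\|Z\|_\omega^2=\int_Q\!\int\omega(r)|z(Y,r)|^2dr\,dY,\qquad\|Z\|_\nu^2=\|Z\|_\omega^2+\int_Q|z(Y,0)|^2dY .$$
The second expression is the norm of $L^2(Q\times\mathbb R^3,dY\,d\nu)$ with $\nu=\omega\,dr+\delta_0$. Integrals of periodic functions are averages over the cell. For $Z\ge0$ we have $|Z(x,y)|^2\le\rho_Z(x)\rho_Z(y)$, and hence
$$\|Z\|_\omega\le C\|\rho_Z\|_2. \tag{2.8}$$

## 3. The Normal State

### 3.1 An approximate solution

For test symbols $g_2,g_3$ with Hermitian Fourier transforms, put
$$\gamma^\sharp=\operatorname{Re}\operatorname{Op}(\check f+h^2g_2+h^3g_3),\qquad \mathfrak h^\sharp=\pi^2+W_h-\mu+\Sigma(\gamma^\sharp).$$

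**Lemma 3.1.** *Let $F$ be a Schwartz function, and let $v$ be a Schwartz function or $\delta_0$. Then, in $L^2\cap L^\infty$ and uniformly in $Y$,*
$$F(\mathfrak h^\sharp)^Yv=F(\epsilon)v+h^2F'(\epsilon)P_2v+h^3v_3+O(h^4).$$
*Here $P_2=\frac12B(Y)\cdot(r\wedge\nabla\epsilon)+W(Y)+\Sigma_0\hat g_2$. The test symbol $v_3$ depends on $g_3$ only through the summand $F'(\epsilon)(\Sigma_0\hat g_3)v$.*

*Proof.* Taylor expansion of (2.5), of $W$, of $g_2,g_3$ and of the flux phases gives
$$(\mathfrak h^\sharp)^Y=\epsilon(p)+h^2P_2+h^3P_3+R .$$
In $P_2$, the kinetic energy contributes $(B\wedge r)\cdot p$, and the phase of the exchange kernel contributes $\frac12(B\wedge r)\cdot\nabla(\epsilon-p^2)$.

Each $P_n$ is a finite sum of terms $r^\beta$, $r^\beta p_j$ with $|\beta|\ge1$, and $r^\beta b(p)$ with $b$ Schwartz. The coefficients are smooth and periodic in $Y$.

Let $\mathcal M$ be the space of functions with $|\partial^\beta\hat u|\le C_\beta\langle p\rangle^{-2-|\beta|}$ for all $\beta$. The operators $P_n$ and $R_0=(z-\epsilon)^{-1}$ preserve $\mathcal M$, and $R_0v\in\mathcal M$. Since the vector potential in (2.5) vanishes at $r=0$, we have $R=O(h^4)$ as a map from $\mathcal M$ to $L^2$. Thus
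$$(z-(\mathfrak h^\sharp)^Y)\big(R_0+h^2R_0P_2R_0+h^3R_0P_3R_0\big)v=v+O(h^4)\quad\text{in }L^2,$$
with constants polynomial in $\langle z\rangle/|\operatorname{Im}z|$.

The full resolvent maps $L^2$ to $L^2\cap L^\infty$ with such a bound, by the diamagnetic inequality. We insert this in the Helffer–Sjöstrand formula [DS, Ch. 8]. The resulting coefficients are Schwartz functions, because each term contains a derivative of $F$ evaluated at $\epsilon(p)$. Finally, $P_2$ and $\Sigma_0\hat g_3$ commute with the radial scalar function $\epsilon(p)$. ∎

The magnetic part of $P_2$ annihilates $\delta_0$. We choose $\hat g_2=-(1+\chi\Sigma_0)^{-1}\chi W$, so that $W+\Sigma_0\hat g_2=(1+\Sigma_0\chi)^{-1}W$.

The symbol of $f_T(\mathfrak h^\sharp)-\gamma^\sharp$ is then $h^3(e-(1+\chi\Sigma_0)g_3)+O(h^4)$, where $e$ is a test symbol independent of $g_3$. Self-adjointness shows that $\hat e$ is Hermitian. With $\hat g_3=(1+\chi\Sigma_0)^{-1}\hat e$ we obtain
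$$\|f_T(\mathfrak h^\sharp)-\gamma^\sharp\|_\nu=O(h^4). \tag{3.1}$$

Now let $\mathfrak h$ be any gauge-periodic self-adjoint operator with $\|\mathfrak h-\mathfrak h^\sharp\|=O(h^{5/2})$. The resolvent identity and the Helffer–Sjöstrand formula give
$$F(\mathfrak h)^Yv=F(\epsilon)v+h^2F'(\epsilon)P_2v+O(h^{5/2})\quad\text{in }L^2\cap L^\infty. \tag{3.2}$$
For Schwartz $v$ this also holds in $L^2$ for $F(u)=u$ and for $F=K_T$. Indeed, $K_T(u)-u$ agrees with a Schwartz function on the spectrum.

### 3.2 Response bounds

Put $\mathsf K=K_T(\mathfrak h)$ and $P_E=1(\mathsf K\le E)$. For a function $g\ge0$ of two variables, let $[g]$ be the best constant in
$$\|g^{1/2}(\mathfrak h_{\rm L},\mathfrak h_{\rm R})Z\|_\nu^2\le[g]\,\|Z\|_2^2 .$$
If $\mathcal C$ maps an operator to its symbol in $L^2(dY\,d\nu)$, then $[g]=\|\mathcal Cg(\mathfrak h_{\rm L},\mathfrak h_{\rm R})\mathcal C^*\|$. So $[g]$ is monotone and subadditive in $g$.

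**Lemma 3.2.** *For small $h$ the following holds.*

*(a) $\rho_{P_E}\le CE$ for $0<E\le2$.*

*(b) $[F(u)]+[F(v)]\le C\|\rho_{F(\mathfrak h)}\|_\infty$ for $F\ge0$.*

*(c) $[g_0]+[|f_T^{[1]}|]\le C$, where $g_0(u,v)=1(uv<0)/(K_T(u)+K_T(v))$.*

*Proof.* For (a), note that $P_E=0$ for $E<2T$. Apply (3.2) and (2.1) to smooth majorants, for finitely many dyadic $E$. In the same way, the densities of $1(\mathfrak h<0)$ and of $T^{-1}e^{-|\mathfrak h|/T}$ are at most $C$.

Part (b) follows from $|(F^{1/2}Z)(x,y)|^2\le\rho_F(x)\rho_{Z^*Z}(y)$ and its mirror image.

For (c), we have $|f_T^{[1]}|\le Cg_0+T^{-1}(e^{-|u|/T}+e^{-|v|/T})$, so it suffices to treat $g_0$ for $v<0<u$. The regions $\max(|u|,|v|)\ge1$ and $\min(|u|,|v|)\le T$ are covered by (b). On the rest,
$$g_0\le\sum_E\frac2E\,F_E(u)F_E(-v),$$
where $E=2^jT\le2$ and $F_E$ is smooth with $1_{[T,E]}\le F_E\le1_{[0,2E]}$.

Let $\mathcal C_rZ=z(\cdot,r)$, and let $F,G\in C_c^\infty$. The kernel of $\mathcal C_rF(\mathfrak h)_{\rm L}G(\mathfrak h)_{\rm R}\mathcal C_r^*$ in the variables $y,y'$ is a product of three factors: the symbol of $F(\mathfrak h)$, the symbol of $G(\mathfrak h)$, and the phase of the flux through the parallelogram spanned by $r$ and $y-y'$.

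By (3.2) and Cauchy–Schwarz, this kernel converges in Schur norm to the convolution kernel with Fourier transform $\int F(\epsilon(p+k))G(\epsilon(p))dp$. We integrate over $r$ with respect to $\nu$, using the bound from (b) for dominated convergence. It remains to bound
$$\sup_k\sum_EE^{-1}\big|\{p:\ 0\le\epsilon(p+k)\le2E,\ -2E\le\epsilon(p)\le0\}\big| .$$
The volume is at most $C|k|$, since $p$ lies inside the Fermi ball and $p+k$ outside. It is also at most $CE^2/|k|$, as one sees in the coordinates $|p|$ and $|p+k|$. Finally, $\sum_E\min(|k|/E,E/|k|)\le C$. ∎

### 3.3 The exact solution

**Proposition 3.3.** *For small $h$ there is a solution of*
$$\gamma_0=f_T(\mathfrak h),\qquad\mathfrak h=\pi^2+W_h-\mu+\Sigma(\gamma_0),$$
*with $\|\mathfrak h-\mathfrak h^\sharp\|=O(h^{5/2})$.*

*Proof.* The operator $\Sigma(q)$ depends only on $x=\mathcal Cq$. It has the form $\lambda\mathcal C^*\mathcal Bx$ with $\|\mathcal B\|\le C$, and we denote it by $\Sigma(x)$. Decomposing $\mathbb R^3$ into unit cubes and applying Schur's test gives $\|\Sigma(x)\|\le Ch^{-3/2}\|x\|_\nu$.

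On the closed real subspace where $\Sigma(x)$ is self-adjoint, consider the map
$$x\mapsto\mathcal C\big[f_T(\mathfrak h^\sharp+\Sigma(x))-\gamma^\sharp\big].$$
Its derivative is $\lambda\,\mathcal Cf_T^{[1]}\mathcal C^*\mathcal B$. By Lemma 3.2(c), this has norm at most $C\lambda\le1/2$ on any ball of radius $O(h^4)$. By (3.1), the map has a fixed point in such a ball. ∎

From now on $\mathfrak h$ is this operator. We put
$$H_0=\operatorname{diag}(\mathfrak h,-\bar{\mathfrak h}),\qquad \Gamma_0=f_T(H_0),\qquad\mathsf K_0=K_T(H_0).$$
By (3.2), left and right multiplication by $H_0$ converge in the strong resolvent sense to multiplication by $\operatorname{diag}(\epsilon,-\epsilon)$.

Let $z$ be a test symbol of the type of $\alpha$, and let $F(u)=u$ or $F=f_T$. The symbol of $\operatorname{Op}(z)\overline{F(\mathfrak h)}$ is $J_hF(\mathfrak h)^YJ_hz$. Expanding (2.6) to first order and using $[r,F(\epsilon)]=i\nabla F(\epsilon)$, we get
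$$h^{-1}\big[\operatorname{Op}(z)\overline{F(\mathfrak h)}-F(\mathfrak h)\operatorname{Op}(z)\big]\to i\nabla_pF(\epsilon)\cdot\nabla_A\hat z. \tag{3.3}$$
If $T=T_c(1-D_hh^2)$ with $D_h\to D$, then (3.2) also gives
$$(\mathsf K^Y-V)u=h^2K_D(Y)u+o(h^2)\|u\|\qquad(u\in\mathcal N). \tag{3.4}$$

**Lemma 3.4.** *Fix $D_0$ and let $T_c(1-D_0h^2)\le T\le1$. For small $h$ and all $Y$:*

*(a) $\mathsf K^Y-V+T\ge c\,\ell^{-1}\mathsf K^Y$;*

*(b) $\mathsf K^Y-V\ge c_\lambda$ on $\mathcal N^\perp$, if $T$ is sufficiently close to $T_c$;*

*(c) $\mathsf K^Y-V\ge c_\lambda(T-T_c)-C_\lambda h^2$.*

*Proof.* Let $h\to0$, let $Y\in Q$ vary arbitrarily, and let $\langle u_h,\mathsf K^Yu_h\rangle=1$. Along a subsequence $u_h\rightharpoonup u$. Rellich's theorem gives $\langle u_h,Vu_h\rangle\to\langle u,Vu\rangle$, and (3.2) gives $\langle u,Ku\rangle\le1$.

A sequence violating (a), with half the constant of Lemma 2.1(c), would therefore contradict that lemma. The same argument proves (b). It also proves (c) when $T$ stays away from $T_c$.

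Near $T_c$, we have $(\mathsf K^Y-V)u=(T-T_c)\dot Ku+O((T-T_c)^2+h^2)$ for normalized $u\in\mathcal N$. Then (c) follows from (b), Lemma 2.1(d) and Cauchy–Schwarz. ∎

## 4. Trial States and their Energy

### 4.1 A representation formula

Define $\eta$ on $[0,\frac14]$ by $\eta(x(1-x))=x\ln x+(1-x)\ln(1-x)$. With $t=\sqrt{1-4u}$, we have
$$\eta'(u)=-\frac{2\operatorname{artanh}t}t,\qquad \eta''(u)=8\sum_{n\ge1}\frac{n\,t^{2n-2}}{2n+1}\ge\frac2{3u}.$$
Put $d(u,v)=T[\eta(u)-\eta(v)-\eta'(v)(u-v)]$ and $\Theta(u,v)=d(u,v)/(u-v)^2$. Then
$$d(u,v)\ge\tfrac23T\big(u\ln(u/v)-u+v\big). \tag{4.1}$$
The function $1/\Theta$ is bounded and continuous on $[0,\frac14]^2$. At $v=f(1-f)$ we have $-T\eta'(v)=K$ and $\Theta(v,v)=\theta$.

For an admissible state, write
$$q=\gamma-\gamma_0,\qquad \mathsf s=1-2\gamma_0,\qquad M=\Gamma(1-\Gamma),\qquad M_0=\Gamma_0(1-\Gamma_0).$$
Then $M_{22}=\overline{M_{11}}$, and
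$$(M-M_0)_{11}=\tfrac12\{\mathsf s,q\}-q^2-\alpha\alpha^*,\qquad M_{12}=\alpha\bar\gamma-\gamma\alpha. \tag{4.2}$$

**Proposition 4.1.** *For every admissible $\Gamma$,*
$$\mathcal F(\Gamma)-\mathcal F(\Gamma_0)=\langle\alpha,(\mathsf K_{\rm L}-V)\alpha\rangle+\operatorname{Tr}\mathsf Kq^2+\mathcal H+\tfrac12\operatorname{Tr}q\Sigma(q), \tag{4.3}$$
*where $\mathcal H=\|\zeta\|_2^2$ and $\zeta=(\Theta/2)^{1/2}(M_{\rm L},M_{0,\rm R})(M-M_0)$.*

*Proof.* Admissibility gives $\operatorname{Tr}\mathsf K_0M<\infty$. Since $\operatorname{Tr}e^{-t\mathsf K_0}<\infty$ for all $t>0$, the operator $\eta(M)$ has finite trace as well. The operators $\Gamma$ and $1-\Gamma$ are antiunitarily equivalent, so $\operatorname{Tr}\Gamma\ln\Gamma=\frac12\operatorname{Tr}\eta(M)$.

We expand in eigenbases of $M$ and $M_0$ and use $-T\eta'(M_0)=\mathsf K_0$. This gives
$$\mathcal H=\tfrac12\operatorname{Tr}\big[T\eta(M)-T\eta(M_0)+\mathsf K_0(M-M_0)\big].$$
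By (4.2) and $\mathsf K\mathsf s=\mathfrak h$,
$$\tfrac12\operatorname{Tr}\mathsf K_0(M-M_0)=\operatorname{Tr}\mathfrak hq-\operatorname{Tr}\mathsf K(q^2+\alpha\alpha^*).$$
Finally, the term $\operatorname{Tr}\mathfrak hq$ is the part of the energy in (1.1) that is linear in $q$. ∎

### 4.2 The upper bound

Let $\psi$ be a smooth order parameter, and let $\sigma$ be a periodic test symbol with $\hat\sigma$ Hermitian. Define
$$\Delta=-h\operatorname{Op}\big((1+J_h)K\psi\big),\qquad S=h^2\operatorname{Re}\operatorname{Op}(\sigma),\qquad \Xi=\begin{pmatrix}S&\Delta\\ \Delta^*&-\bar S\end{pmatrix},$$
and put $H=H_0+\Xi$ and $\Gamma=f_T(H)$.

**Proposition 4.2.** *The state $\Gamma$ is admissible, and $h^{-1}\alpha\to\psi$.*

*(a) If $T=T_c(1-D_hh^2)$ with $D_h\to D$, then*
$$h^{-4}\big(\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\big)\to\mathcal E^{(2)}_D(\psi)+\int_Q\mathcal Q(n_\psi;K'n_\psi-\chi\hat\sigma)\,dY .$$

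*(b) If $T_c/2\le T\le T_c$ and $\psi\ne0$, then $\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\le-c_\lambda h^2(T_c-T)+C_\lambda h^4$.*

*Proof.* Since $\Delta^t=-\Delta$, the operator $\Gamma$ has the required block form. By (3.3), the operator $h^{-2}(H^2-H_0^2)$ converges strongly, and the first row of its limit is
$$\big(2\epsilon\hat\sigma+4K^2n_\psi,\quad 2iK\nabla\epsilon\cdot\nabla_A\hat\psi\big).$$
Put $\mathcal Y=K_T(H)-\mathsf K_0$. We apply (2.7) to the Lipschitz function $u\mapsto K_T(\sqrt u)$, whose derivative at $\epsilon^2$ is $K'/2\epsilon$. This gives $h^{-2}\mathcal Y\to\mathsf y$, where
$$\mathsf y_{11}=K'\hat\sigma+\frac{2KK'}sn_\psi,\qquad \mathsf y_{12}=\frac is\nabla K\cdot\nabla_A\hat\psi .$$
From $\Gamma=\frac12-\frac12K_T(H)^{-1}H$ we obtain the identity
$$2\mathsf K_0(\Gamma-\Gamma_0)=-\Xi+\mathcal Y\tanh(H/2T). \tag{4.4}$$
Hence $\operatorname{Tr}\mathsf K(\gamma^2+\alpha\alpha^*)<\infty$. Also $\operatorname{Tr}\mathsf K_0M<\infty$, because $H^2-H_0^2$ is bounded. Since $\gamma=M_{11}+\gamma^2+\alpha\alpha^*$, the state is admissible.

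*The terms containing $q$.* The upper left block of (4.4) gives
$$h^{-2}\mathsf Kq\to Kg,\qquad g=K'n_\psi-\chi\hat\sigma .$$
The diagonal $h^{-2}q(y,y)$ converges in $L^2(Q)$ too. To see this, write it as the scalar product of $(\mathsf K^Y)^{-1}\delta_0$ with the symbol of $h^{-2}\mathsf Kq$. The first factor is uniformly bounded in $L^2$ and converges weakly to $K^{-1}\delta_0$. Therefore
$$h^{-4}\big(\operatorname{Tr}\mathsf Kq^2+\tfrac12\operatorname{Tr}q\Sigma(q)\big)\to\int_Q\Big\{\int K|g|^2dp+\tfrac12\langle g,\Sigma_0g\rangle\Big\}dY .$$

*The term $\mathcal H$.* Let $\phi$ be the inverse function of $-T\eta'$. Then $M=\phi(K_T(H))$, and $\phi'(K)=-1/2\theta$ is bounded. We have
$$d(\phi(k),\phi(k'))=\int_{k'}^k(t-k')|\phi'(t)|dt .$$
After division by $(k-k')^2$, this is bounded and continuous, with diagonal value $1/4\theta$. Hence
$$h^{-4}\mathcal H\to\int_Q\!\int\frac{|\mathsf y_{11}|^2+|\mathsf y_{12}|^2}{4\theta}=\int_Q\!\int\theta\big(|sg-n_\psi|^2+|\nabla f\cdot\nabla_A\hat\psi|^2\big).$$

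*The pairing term.* Write $\alpha=h\operatorname{Op}(a_h)$ and $\xi=\frac12r\cdot\nabla_A\psi$. The upper right block of (4.4) gives
$$2\mathsf K^Ya_h=2K\psi+h\big(rK-i\nabla K\big)\cdot\nabla_A\psi+o(h)=2K(\psi+h\xi)+o(h).$$
By (3.2), $\mathsf K^Y(a_h-\psi-h\xi)=o(h)$ in $L^2(Q\times\mathbb R^3)$.

In case (a), (3.4) shows that the pairing term is $h^4\int_Q(\langle\psi,K_D\psi\rangle+\langle\xi,\mathcal L\xi\rangle)+o(h^4)$. This proves (a).

In case (b), we have $(\mathsf K^Y-V)\psi=\mathcal L_T\psi+O(h^2)$ and $\mathcal L_T\psi=O(T_c-T)$. By Lemma 2.1(d), $\langle\psi,\mathcal L_T\psi\rangle\le-c(T_c-T)\|\psi\|^2$. All other terms in (4.3) are $O(h^4)$, which proves (b). ∎

## 5. The Structure of Low-Energy States

**Theorem 5.1.** *Let $\Gamma$ be admissible and $h$ small. Assume either that $\alpha=0$, or that $T\ge T_c(1-D_0h^2)$ and $\beta\in[0,T]$ satisfies $\mathsf K^Y+\beta-V\ge0$ for all $Y$. Put*
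$$\mathcal G=\langle\alpha,(\mathsf K_{\rm L}+\beta-V)\alpha\rangle+\operatorname{Tr}\mathsf Kq^2+\mathcal H .$$
*Then*
$$\|q\|_\omega^2\le C\ln(2\ell)\,\mathcal G, \tag{5.1}$$
*and consequently*
$$\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge\tfrac12\mathcal G-\beta\|\alpha\|_2^2. \tag{5.2}$$

By Lemma 3.4(c), we can always take $\beta=C_\lambda h^2$. We can take $\beta=0$ if $(T-T_c)/h^2$ is large enough.

*Proof.* The direct term in (4.3) is nonnegative by Assumption 1.1. The exchange term is at least $-C\lambda\|q\|_\omega^2$. Since $\lambda\ln(2\ell)\le\lambda\ln(C/\lambda)$ is small, (5.2) follows from (5.1).

If $T$ exceeds a fixed constant, (5.1) follows from $\mathsf K\ge2T$. So we may assume that $\ell$ is large. Set
$$E_1=\ell^2T,\qquad\delta=e^{-\ell^2/2},$$
$$I_\pm=\{u:\pm u>0,\ E_1<K_T(u)\le1\},\qquad\Pi_\pm=1_{I_\pm}(\mathfrak h).$$

**Step 1: Consequences of the entropy.** Write $k(v)=-T\eta'(v)$. Then $k(v)\le CT\ln(1/v)$ and $v\le e^{2-k(v)/T}$. We claim that
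$$d(u,v)\ge c\,k(v)(u-v)^2, \tag{5.3}$$
and that, if $k(v)>E_1$,
$$d(u,v)\ge c\,k(v)(u-\delta)_+,\qquad d(u,v)\ge c\,(\min(u,\delta)-v)^2. \tag{5.4}$$

The bracket in (4.1) is at least $(u-v)^2/(2\max(u,v))$. This gives (5.3) for $u\le\sqrt v$. For $u>\sqrt v$, the bracket is at least $cu\ln(1/v)$, which again gives (5.3).

Now let $k(v)>E_1$, so that $v<\delta\le T$. For $u\ge\delta$, the bracket is at least $u(k(v)/2T-3)$. This gives the first bound in (5.4). The second follows from the quadratic bound, applied with $\min(u,\delta)$ in place of $u$, since $d$ is increasing in $u\ge v$.

By (5.3), $\|\mathsf K_0^{1/2}(M-M_0)\|_2^2\le C\mathcal H$. Together with (4.2) and $\|q\|\le1$, this gives
$$\operatorname{Tr}\mathsf K(\alpha\alpha^*)^2\le C\mathcal G. \tag{5.5}$$

**Step 2: Decomposition of $q$.** Let $g(u,v)$ satisfy $|g|\le1$. Suppose that $g$ vanishes on $I_+^2\cup I_-^2$, and also where both $K_T(u)$ and $K_T(v)$ exceed $1$. Then
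$$\frac{g^2}{K_T(u)+K_T(v)}\le g_0+F(u)+F(v),\qquad F=K_T^{-1}1(K_T\le E_1)+1(K_T\le1).$$
Lemma 3.2(a) gives $\rho_{F(\mathfrak h)}\le C\ln\ell$. By Lemma 3.2(b) and (c),
$$\|g(\mathfrak h_{\rm L},\mathfrak h_{\rm R})Z\|_\nu^2\le C\ln\ell\;\|(\mathsf K_{\rm L}+\mathsf K_{\rm R})^{1/2}Z\|_2^2. \tag{5.6}$$

Let $\varphi(u,v)=1-\frac12|\tanh\frac u{2T}+\tanh\frac v{2T}|$ on $I_+^2\cup I_-^2$, and $\varphi=1$ elsewhere. Then
$$q=\varphi(\mathfrak h_{\rm L},\mathfrak h_{\rm R})q+\sum_\pm\pm\,\Pi_\pm\tfrac12\{\mathsf s,q\}\Pi_\pm .$$
Put $x=(\frac12(\mathsf K_{\rm L}+\mathsf K_{\rm R}))^{1/2}q$, so that $\|x\|_2^2=\operatorname{Tr}\mathsf Kq^2$. We insert (4.2) and $M=(M-\delta)_++\min(M,\delta)$, and obtain
$$q=\mathcal Tx+\mathcal T'\zeta+\Pi_+N\Pi_+-\Pi_-N\Pi_-,\qquad N=q^2+\alpha\alpha^*+[(M-\delta)_+]_{11}\ge0. \tag{5.7}$$
Here
$$\mathcal Tx=\varphi(\mathfrak h_{\rm L},\mathfrak h_{\rm R})q,\qquad \mathcal T'\zeta=\sum_\pm\pm\,\Pi_\pm[\min(M,\delta)-M_0]_{11}\Pi_\pm .$$

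We regard $\mathcal T$ and $\mathcal T'$ as linear maps on Hilbert–Schmidt operators. The map $\mathcal T$ is a bounded function of $(\mathfrak h_{\rm L},\mathfrak h_{\rm R})$. The map $\mathcal T'$ applies the multiplier
$$\frac{\min(u,\delta)-v}{u-v}\Big(\frac2{\Theta(u,v)}\Big)^{1/2}1(k(v)>E_1)$$
in $(M_{\rm L},M_{0,\rm R})$, followed by the indicated projections. For all Hilbert–Schmidt $Z$ we have
$$\|\mathcal TZ\|_\omega^2\le C\ln\ell\,\|Z\|_2^2,\qquad\|\mathcal T'Z\|_\omega\le C\|Z\|_2. \tag{5.8}$$
The second bound is (5.4). For the first, note that $\varphi\le T$ on $I_\pm^2$. On these sets, and where both energies are large, we use $\|\cdot\|_\omega\le\|\cdot\|_2$. Elsewhere we use (5.6).

By (2.8), it remains to show that $\|\rho_{\Pi N\Pi}\|_2^2\le C\ln\ell\;\mathcal G$ for $\Pi=\Pi_\pm$.

**Step 3: The terms with small kinetic energy.** Let $Z=\Pi(q^2+[(M-\delta)_+]_{11})\Pi$. Then $0\le Z\le2$, and $\operatorname{Tr}\mathsf KZ\le C\mathcal G$ by (5.4). The triangle inequality and Lemma 3.2(a) give
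$$\big(\sqrt{\rho_Z}-\sqrt{CE}\big)_+^2\le\rho_{P_E^\perp ZP_E^\perp}\qquad(E>0).$$
Integrating over $E$ and over the cell, as in [Ru], yields $\|\rho_Z\|_2^2\le C\operatorname{Tr}\mathsf KZ\le C\mathcal G$.

This finishes the proof if $\alpha=0$. The argument does not apply to $\alpha\alpha^*$, whose kinetic energy is not controlled by $\mathcal G$.

**Step 4: Two bounds on $\alpha$.** Put $\tilde{\mathsf K}=\mathsf K+\beta$ and $\mathcal L^Y=\tilde{\mathsf K}^Y-V\ge0$. Let $a$ be the symbol of $\alpha$, and define
$$G(y)=\langle a(Y),\mathcal L^Ya(Y)\rangle,\qquad\rho=\rho_{\alpha\alpha^*}.$$
Then $\int G\le\mathcal G$. By antisymmetry, $\rho(y)=\|a(Y)\|^2$.

For $F\geq0$ we have $\|\omega^{1/2}F(\mathfrak h)^Y\omega^{1/2}\|\le C\min(\|\rho_{F(\mathfrak h)}\|_\infty,\|F\|_\infty)$. We use the first bound for $\mathsf K\le1$ and the second for $\mathsf K>1$. Lemma 3.2(a) then gives
$$\omega\le C\ell\,\mathsf K^Y,\qquad \|\omega^{1/2}(P_E^\perp\mathsf K^{-2})^Y\omega^{1/2}\|\le C/E\quad(E\le1).$$
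In particular $\mathcal L^Y\le C\tilde{\mathsf K}^Y$. Suppressing the superscript $Y$ on $\tilde{\mathsf K}$, we conclude that
$$a=\tilde{\mathsf K}^{-1}Va+\tilde{\mathsf K}^{-1}\mathcal L^Ya,\qquad\|\tilde{\mathsf K}^{-1/2}\mathcal L^Ya\|^2\le CG. \tag{5.9}$$
By Lemma 3.4(a) and $\lambda\ell\le C$,
$$\|\omega^{-1/2}Va\|^2\le C\lambda^2\ell\,\langle a,\mathsf K^Ya\rangle\le C(G+T\rho).$$
Since $(\alpha\bar P_E^\perp)^t=-P_E^\perp\alpha$, we obtain the pointwise bound
$$\rho_{\alpha\bar P_E^\perp\alpha^*}(y)=\|(P_E^\perp)^Ya(Y)\|^2\le\frac CE\big(G(y)+T\rho(y)\big)\qquad(E\le1). \tag{5.10}$$

For the second bound, write (5.9) as $\tilde{\mathsf K}\alpha=V\alpha+R$, where $\|\mathsf K^{-1/2}R\|_2^2\le C\mathcal G$. Transposing this identity and subtracting gives $\mathsf K\alpha-\alpha\bar{\mathsf K}=R+R^t$. Hence
$$\Big\langle\alpha,\frac{(\mathsf K_{\rm L}-\bar{\mathsf K}_{\rm R})^2}{\mathsf K_{\rm L}+\bar{\mathsf K}_{\rm R}}\,\alpha\Big\rangle\le C\mathcal G .$$
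Let $G_E$ be the density of $P_{2E}^\perp\alpha\bar P_E\alpha^*P_{2E}^\perp$. For any dyadic sequence of energies $E$, it follows that
$$\sum_EE\int G_E\le C\mathcal G. \tag{5.11}$$

**Step 5: The pair density.** Split
$$\alpha=\alpha\bar P_E^\perp+P_{2E}^\perp\alpha\bar P_E+P_{2E}\alpha\bar P_E,$$
and let $\rho_E$ be the density of $P_{2E}\alpha\alpha^*P_{2E}$. Take $E_0=C_0T$ with $C_0$ so large that the term $T\rho/E$ in (5.10) can be absorbed. For $E=2^jE_0\le1$ we then have, pointwise,
$$\rho\le C_1(G/E+G_E+\rho_E),\qquad\rho_E\le C_2E. \tag{5.12}$$

We now choose $E$ depending on the point $y$.

- If $\rho(y)\le2C_1C_2E_0$, take $E=E_0$. Multiplying (5.12) by $\rho$ gives $\rho^2\le C(G+E_0G_{E_0}+\rho_{E_0}^2)$.
- Otherwise take the largest $E=2^jE_0\le1$ with $2C_1C_2E\le\rho(y)$. Then $\rho_E$ is absorbed and $E\ge c\min(\rho,1)$. Thus $\rho\min(\rho,1)\le C(G+EG_E)$.

By Lemma 3.2(a), (b) and by (5.5), $\|\rho_{E_0}\|_2^2\le CT\|\alpha\alpha^*\|_2^2\le C\mathcal G$. Together with (5.11), this gives
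$$\int\rho\min(\rho,1)\le C\mathcal G. \tag{5.13}$$

Finally, $\rho_{\Pi\alpha\alpha^*\Pi}\le C$ and $\Pi^\perp\alpha\alpha^*\Pi^\perp\ge0$. Therefore
$$\rho_{\Pi\alpha\alpha^*\Pi}\le\min(\rho,C)+2|\rho_{\Pi\alpha\alpha^*\Pi^\perp}| .$$
The squared $L^2$ norm of the first term is at most $C\mathcal G$, by (5.13). That of the second is at most $C\ln\ell\;\mathcal G$, by (5.6) and (5.5). This proves (5.1). ∎

**Corollary 5.2.** *If $T=T_c(1-D_hh^2)$ with $D_h$ bounded, and $\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\le C_\lambda h^4$, then $\|\alpha\|_2=O(h)$.*

*Proof.* By (5.2), $\mathcal G\le C_\lambda(h^4+h^2\|\alpha\|_2^2)$. By (5.5) and $\operatorname{Tr}\mathsf K\alpha\alpha^*\le\mathcal G+C\|\alpha\|_2^2$,
$$\|\alpha\|_2^2\le\|P_E\|_2\|\alpha\alpha^*\|_2+E^{-1}\operatorname{Tr}\mathsf K\alpha\alpha^*\le C_{\lambda,E}\,\mathcal G^{1/2}+E^{-1}(\mathcal G+C\|\alpha\|_2^2).$$
Choose $E$ large and combine the two inequalities. ∎

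## 6. The Lower Bound and Proof of the Main Results

### 6.1 The energy of low-energy states

The following statement allows the amplitude of $\alpha$ to be much smaller than $h$. This is needed for Theorem 2(b).

**Proposition 6.1.** *Let $T=T_c(1-D_hh^2)$ with $D_h\to D$. Let $t=t_h>0$ satisfy $t/h\to\tau\in[0,\infty)$. Suppose that $\|\alpha\|_2=O(t)$ and $\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\le C_\lambda t^2h^2$. Then along a subsequence $t^{-1}\alpha\to\psi$ for some order parameter $\psi$, and*
$$\liminf\frac{\mathcal F(\Gamma)-\mathcal F(\Gamma_0)}{t^2h^2}\ge\mathcal E_D^{(2)}(\psi)+\tau^2\int_Q\mathcal Q(\psi)\,dY .$$

*Proof.* We pass to subsequences freely. By (5.2), $\mathcal G=O(t^2h^2)$. Write
$$\alpha=t\operatorname{Op}(a_h),\qquad a_h=\psi_h+h\xi_h,\qquad\psi_h(Y)\in\mathcal N,\quad\xi_h(Y)\perp\mathcal N .$$
By (3.4),
$$\frac{\langle\alpha,(\mathsf K_{\rm L}-V)\alpha\rangle}{t^2h^2}=\langle\psi_h,K_D\psi_h\rangle+\langle\xi_h,(\mathsf K^Y-V)\xi_h\rangle+O(h\|\xi_h\|)+o(1). \tag{6.1}$$
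Lemma 3.4(b) shows that $\xi_h$ is bounded, so we may assume $\xi_h\rightharpoonup\xi$.

**Step 1: Compactness.** Since $J_ha_h=a_h$, we have $\|\psi_h-J_h\psi_h\|=O(h)$. Let $\vartheta\in C_c^\infty(\mathbb R^3)$ and $\phi_h=\vartheta(Y)\psi_h$. The elements of $\mathcal N$ decay rapidly. Removing the phase from $J_h$ and shifting $\vartheta$ therefore cost $O(h)$, and
$$\|\phi_h(Y,r)-(J\phi_h)(Y+hr,r)\|_{L^2(\mathbb R^6)}=O(h).$$
Let $\tilde\phi_h(k)\in\mathcal N$ be the Fourier transform in $Y$. Lemma 2.1(e) gives
$$\int\min(h^{-2},k^2)\|\tilde\phi_h(k)\|^2dk=O(1).$$
We cut at $|k|=1/h$. On $Q$ this gives $\psi_h=\psi_h'+O_{L^2}(h)$, where $\psi_h'$ is bounded in $H^1(Q;\mathcal N)$. By Rellich's theorem, $\psi_h'\to\psi$ in $L^4(Q;\mathcal N)$, and so $a_h\to\psi$. Since $\vartheta$ is arbitrary, $\psi\in H^1_{\rm loc}$. Also $J\psi=\psi$, so $\psi$ is an order parameter.

**Step 2: The pairing term.** Let $\phi$ be a test symbol with values in $\mathcal N^\perp$ and $J\phi=-\phi$. Then $J_h\phi=-\phi-hr\cdot\nabla_A\phi+O(h^2)$. The identity $\langle\phi,a_h\rangle=\langle J_h\phi,a_h\rangle$ therefore gives
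$$\langle\phi,\xi\rangle=\tfrac12\langle\phi,r\cdot\nabla_A\psi\rangle .$$
Thus the $J$-odd part of $\xi$ equals $\frac12r\cdot\nabla_A\psi$ modulo $\mathcal N$. By positivity on $\mathcal N^\perp$,
$$\langle\xi_h,(\mathsf K^Y-V)\xi_h\rangle\ge2\operatorname{Re}\langle\xi_h,(\mathsf K^Y-V)\phi\rangle-\langle\phi,(\mathsf K^Y-V)\phi\rangle .$$
We let $h\to0$ and then optimize over $\phi$. The lower limit of (6.1) is at least
$$\int_Q\Big\{\langle\psi,K_D\psi\rangle+\tfrac14\langle r\cdot\nabla_A\psi,\mathcal L\,r\cdot\nabla_A\psi\rangle\Big\}dY. \tag{6.2}$$

**Step 3: Weak limits.** Let $q_h,x_h,\zeta_h$ be $q,x,\zeta$ divided by $th$. They are bounded, so
$$x_h\rightharpoonup x_\infty,\qquad \zeta_h\rightharpoonup\zeta_\infty,\qquad q_h\rightharpoonup g:=K^{-1/2}\hat x_\infty,$$
and $g$ is Hermitian.

Since $\|M-M_0\|_2\to0$, left multiplication by $M$ converges strongly to multiplication by $f(1-f)$. Hence $(M-M_0)/(th)\rightharpoonup\mathsf m=(2/\theta)^{1/2}\hat\zeta_\infty$.

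We identify $\mathsf m$ by testing (4.2) against test symbols. The terms $q^2$, $q\alpha$ and $\alpha\bar q$ are $o(th)$ in trace norm. The term $\alpha\alpha^*/(th)$ tends to $\tau n_\psi$, because $\alpha/t\to\psi$ strongly. For $M_{12}$ we move the commutator onto the test symbol and use (3.3). The result is
$$\mathsf m_{11}=sg-\tau n_\psi,\qquad\mathsf m_{12}=i\nabla f\cdot\nabla_A\hat\psi .$$
The other two blocks follow by symmetry. Therefore
$$\|x_\infty\|^2+\|\zeta_\infty\|^2=\int_Q\!\int\Big\{K|g|^2+\theta|sg-\tau n_\psi|^2+\theta|\nabla f\cdot\nabla_A\hat\psi|^2\Big\}. \tag{6.3}$$
In particular $g\in L^1(dY\,dp)$, since $1/\theta$ is integrable.

**Step 4: The direct term.** We claim that $q_h(y,y)\to\int g\,dp$ in the sense of distributions in $Y$. For fixed large $E$, the contributions of $P_Eq_h$ and $P_E^\perp q_hP_E$ converge to $\int_{K\le E}g\,dp$, by (3.2) and weak convergence. It suffices to show that $\|P_E^\perp q_hP_E^\perp\|_1$ is small for large $E$, uniformly in $h$.

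Put $b=\sqrt M-\sqrt{M_0}$. By (4.1), $\|b\|_2^2\le C\mathcal H/T=O(t^2h^2)$. By (4.2),
$$q=\{\gamma_0,q\}+q^2+\alpha\alpha^*+\big[b^2+\{\sqrt{M_0},b\}\big]_{11}.$$
The terms $q^2$ and $b^2$ have trace $O(t^2h^2)$, and $\operatorname{Tr}P_E^\perp\alpha\alpha^*\le C_\lambda t^2/E$. The two anticommutators are handled by Hölder's inequality, since $\|P_E^\perp\gamma_0^{1/2}\|_2\to0$ as $E\to\infty$, uniformly in $h$. This proves the claim.

In terms of Fourier series in $Y$, the direct term is a sum of squares with weights $\hat w_j(hk)\ge0$. By Fatou's lemma, its lower limit is at least the direct part of $\frac12\int_Q\langle g,\Sigma_0g\rangle$.

**Step 5: The exchange term.** This term need not be weakly lower semicontinuous on its own, so we use (5.7) again. We first show that $\Pi N\Pi/(th)$ converges in $\|\cdot\|_\omega$, for $\Pi=\Pi_\pm$.

For $Z\ge0$, we apply the Hoffmann-Ostenhof inequality $\int|\nabla\sqrt{\rho_Z}|^2\le\operatorname{Tr}\pi^2Z$ to $\Pi Z\Pi$, followed by Sobolev's inequality on the cell. This gives
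$$\|\rho_{\Pi Z\Pi}\|_2\le C_\lambda h^{-3/2}\operatorname{Tr}\Pi Z\Pi. \tag{6.4}$$
The contributions of $q^2$ and $(M-\delta)_+$ to $\Pi N\Pi/(th)$ are therefore $O(th^{-1/2})$, which tends to zero.

Next write $\alpha/t=Z_1+Z_2$, with $Z_1=\operatorname{Op}(\psi_h')$ and $\|Z_2\|_2=O(h)$. By (6.4), the density of $\Pi Z_2Z_2^*\Pi$ tends to zero in $L^2$.

For $\phi$ with values in $\mathcal N$, Young's inequality gives $\|\operatorname{Op}(\phi)\|_4\le C_\lambda\|\phi\|_{L^4(Q;\mathcal N)}$. Approximating $\psi$ by test symbols, we see that $Z_1Z_1^*\to n_\psi$ strongly. In particular $\rho_{\Pi Z_1Z_1^*\Pi}$ is bounded in $L^2$, by Lemma 3.2(b). The cross terms tend to zero in $\|\cdot\|_\omega$ by Cauchy–Schwarz. This proves the claimed convergence.

The maps $\mathcal T$ and $\mathcal T'$ converge strongly, and so do their adjoints. Dividing (5.7) by $th$, we obtain
$$q_h=\mathcal T(x_h-x_\infty)+\mathcal T'(\zeta_h-\zeta_\infty)+(\text{a sequence convergent in }\|\cdot\|_\omega).$$
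The first two terms tend weakly to zero, so the third converges to $g$. Put
$$\varkappa=\lim\big(\|x_h-x_\infty\|^2+\|\zeta_h-\zeta_\infty\|^2\big).$$
By (5.8), $\limsup\|q_h-\operatorname{Op}(\check g)\|_\omega^2\le C\varkappa\ln\ell$.

The exchange energy is an $h$-independent quadratic form of the symbol, bounded by $C\lambda\|\cdot\|_\omega^2$. Its lower limit is thus at least its value at $g$ minus $C\varkappa\lambda\ln\ell$. On the other hand,
$$\|x_h\|^2+\|\zeta_h\|^2\to\|x_\infty\|^2+\|\zeta_\infty\|^2+\varkappa .$$
Since $C\lambda\ln\ell\le1$, the gain $\varkappa$ outweighs the loss.

We insert (6.2), (6.3) and Steps 4 and 5 into (4.3). The lower limit is at least $\mathcal E_D^{(2)}(\psi)+\int_Q\mathcal Q(\tau n_\psi;g)\,dY$. The proposition follows from (2.4). ∎

### 6.2 Conclusion

**The normal state.** Theorem 5.1 with $\alpha=0$ gives $\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge\frac12\operatorname{Tr}\mathsf Kq^2$. Hence $\Gamma_0$ is the unique minimizer among states without pairing, for all $T_c/2\le T\le1$.

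**Proof of Theorem 1.** Part (a) follows from Corollary 5.2 and Proposition 6.1 with $t=h$.

For part (b), first let $\psi$ be smooth. In Proposition 4.2(a), take $\hat\sigma$ to be $\mathcal RK'n_\psi$ multiplied by a smooth cutoff in $p$. As the cutoff is removed, the limiting energy tends to $\mathcal E_D(\psi)$, by (2.4). Smooth order parameters are dense in $H^1$, and $\mathcal E_D$ is continuous there, so a diagonal argument gives (b). The remaining assertions follow from (a) and (b). ∎

**Proof of Theorem 2.** We argue by contradiction along a sequence $h\to0$, and write $T=T_c(1-D_hh^2)$.

(a) If $D_h\to\infty$ along a subsequence, Proposition 4.2(b) gives $F(h,T)<0$. Otherwise we may assume $D_h\to D>D_c$. Then $E^{\rm GL}(D)<0$, and Proposition 4.2(a), used as above, again gives $F(h,T)<0$.

(b) Suppose that $\Gamma\ne\Gamma_0$ and $\mathcal F(\Gamma)\le\mathcal F(\Gamma_0)$. Then $\alpha\ne0$.

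If $D_h\to-\infty$ along a subsequence, then (5.2) holds with $\beta=0$. This forces $\mathcal G=0$, and (5.5) gives $\alpha=0$, a contradiction.

Otherwise we may assume $D_h\to D<D_c$. By Corollary 5.2, Proposition 6.1 applies with $t=\|\alpha\|_2$. It yields an order parameter with $\|\psi\|_2=1$ and $\mathcal E_D^{(2)}(\psi)\le0$. This contradicts $D<D_c$. ∎
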